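\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Holographic Limit on the Vacuum Energy without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Bal\'azs and Szapudi argued that the energy density of a homogeneous universe
is at most $3/2A$ in Planck units, where $A$ is the area of its horizon. We
prove this limit from Einstein's equations on a single past light cone, with no
assumption on symmetry, asymptotics or stability. Suppose the cone reaches a
cross section without caustics, and the outgoing light front of that section is
not contracting on average. Under the dominant energy condition, every section
up to that one has area at most $12\pi/\Lambda$. The bound is sharp, and an
exact identity accounts for the deficit. This identity extends the first law of
the de Sitter horizon to arbitrarily strong perturbations. For untrapped cones
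the limit also holds for the total energy density, with Friedmann's equation as
a case of equality. The method further shows that the Hawking energy of every
untrapped section of a regular light cone is nonnegative, and it bounds the
combined area of a black hole horizon and a cosmological horizon.

\end{abstract}

\maketitle

\section{Introduction}

The vacuum energy density inferred from the cosmic acceleration
\cite{Riess,Perlmutter} is $\rho_V \simeq 10^{-123}$ in Planck units, and no
accepted theory accounts for it \cite{Weinberg}. The inverse area of the
cosmological horizon is a number of the same size. Holographic arguments relate
the two \cite{CKN,Banks}. In particular, Bal\'azs and Szapudi \cite{BS}
combined the Fischler-Susskind entropy conjecture \cite{FS} with horizon
thermodynamics to obtain
\begin{equation}
\rho \leq \frac{3}{2A}
\label{Eq:BS}
\end{equation}
for a Friedmann-Robertson-Walker (FRW) universe with apparent horizon area $A$.
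(We set $G=\hbar=c=1$ and use the signature $-+++$.) For the vacuum component,
$\rho_V=\Lambda/8\pi$, this says $A\leq 12\pi/\Lambda$.

The argument leaves three questions open:

$\bullet$ Does the limit survive when the universe has no symmetry?

$\bullet$ Can it be derived from what one observer sees, without knowledge of
the future?

$\bullet$ What makes up the difference when it is not saturated?

\noindent
Partial answers are known. The area bound was obtained for cosmological horizons
on time symmetric \cite{BGH} and maximal \cite{SNKM} slices; see \cite{ABM} for
recent mass inequalities in the Riemannian setting. Maeda, Koike, Narita and
Ishibashi \cite{MKNI} treated dynamical event horizons, assuming a de Sitter
future, cosmic censorship, and the existence of suitable foliations. Bousso
\cite{Bousso} dropped the de Sitter future in his $N$-bound on observable
entropy, but his argument needs spherical symmetry. The bound $4\pi/\Lambda$ for
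black holes \cite{HSN} and its extensions \cite{Senovilla} require information
on a stability operator. The related positivity of the Hawking energy is known
for stable sections of null cones \cite{Wolff}, for certain critical surfaces
\cite{Penuela}, and along special foliations all of whose leaves are untrapped
\cite{Eardley,Stock}.

In this work we answer the three questions for light cones without caustics.
Apart from the energy condition, the only hypothesis is the sign of one integral
over one cross section, which may have any shape and may lie beyond the apparent
horizon. The main results are the sharp bound (\ref{Eq:Main}) and the exact
entropy balance (\ref{Eq:Law}).

The two evolution equations we use are standard. Their integration along an
affine foliation goes back to work on the null Penrose inequality by Ludvigsen
and Vickers \cite{LV} and Bergqvist \cite{Bergqvist}. Mars and Soria \cite{MS}
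developed it into a bound on the Hawking energy at infinity, and Chru\'sciel and
Paetz \cite{CP} used the constraints on a complete light cone to prove
positivity of the Bondi mass. These works concern asymptotically flat null
infinity. Our step is to fit the affine parameter, ray by ray, to a given
{\it finite} section. The vacuum term then yields the sharp constant.

\section{The horizon area problem}

Consider a sphere of radius $R$, area $A=4\pi R^2$ and volume $V=4\pi R^3/3$ in
a spherically symmetric spacetime. If it is a horizon, the energy it encloses is
$R/2$, so its mean density is $3/2A$. To conclude that $\rho_V\leq 3/2A$, one
must know that the enclosed energy is at least $\rho_V V$.

This does not follow from local physics. The Schwarzschild-de Sitter metric with
negative mass solves the vacuum equations, and its horizon has a temperature and
an entropy, yet its area exceeds $12\pi/\Lambda$. Some regularity of the
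interior must therefore be used. Without symmetry there is a second difficulty:
gravitational energy contributes, and its usual measure, the Hawking energy
\cite{Hawking}, can be negative even for spheres in flat space. The problem is
to identify a class of surfaces, natural for an observer, on which neither
effect can spoil the limit.

\section{The horizon area: no symmetry needed}

We show that the limit follows from two facts about a beam of light whose cross
sections are spheres:

$\bullet$ the total curvature of each section is $4\pi$, and

$\bullet$ the area distance along each ray is a concave function of the affine
parameter.

\noindent
Let ${\cal N}$ be swept out by a smooth family of past directed null geodesics,
labeled by $x\in S^2$, with affine parameter $0\leq\tau\leq1$ and tangent
$L=\partial_\tau$. We assume that each surface $\Sigma_\tau$ of constant $\tau$
is an immersed spacelike sphere orthogonal to $L$. The affine parameter can be
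shifted and scaled on each ray separately, so any two disjoint sections can be
placed at $\tau=0$ and $\tau=1$. Primes denote $\partial_\tau$, and
\begin{equation}
\int_{\cal N} f \equiv \int_0^1 d\tau \int_{\Sigma_\tau} f\, dA .
\end{equation}

Let $N$ be the other null normal of $\Sigma_\tau$, with $g(L,N)=2$. It is future
directed and points to the same side as $L$, which we call outward. For
coordinate vectors $\partial_i$ of the sphere, write
\begin{equation}
\nabla_i L=\chi_i{}^j\partial_j+\zeta_i L,\quad
\nabla_i N=\psi_i{}^j\partial_j-\zeta_i N .
\label{Eq:Frame}
\end{equation}
The traces of $\chi$ and $\psi$ are the expansions $\theta_L$ and $\theta_N$.
The trace free part of $\chi$ is the shear $\sigma$, and $\zeta$ is the twist.

Einstein's equations read $G_{ab}=8\pi T_{ab}$, with
\begin{equation}
T_{ab}=T^m_{ab}-\rho_V g_{ab}.
\end{equation}
Unless stated otherwise, $\rho_V>0$ and the matter tensor $T^m$ obeys the
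dominant energy condition on ${\cal N}$. Then
\begin{equation}
T(L,L)\geq0,\qquad
\varepsilon\equiv-\tfrac12 T(L,N)\geq\rho_V .
\label{Eq:DEC}
\end{equation}
A perfect fluid contributes at least $(\rho_m-p_m)/2$ to the density
$\varepsilon$, and a scalar field contributes at least its potential.

To use the first fact, we define the integrated outward expansion
\begin{equation}
y(\tau)=\frac{1}{8\pi}\int_{\Sigma_\tau}\theta_N\, dA .
\end{equation}
It satisfies
\begin{equation}
y'=1-2\int_{\Sigma_\tau}\Big(\varepsilon+\frac{|\zeta|^2}{8\pi}\Big)dA .
\label{Eq:y}
\end{equation}
This equation is contained in Lemma 1 of \cite{MS}; we derive it to fix all
signs. The conditions defining $N$, together with $\nabla_LL=0$ and
$\nabla_L\partial_i=\nabla_iL$, give $\nabla_LN=-2\zeta^j\partial_j$. Let
${\rm Rm}(X,Y,Z,W)=g([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,W)$. Differentiating
$\psi_{ij}=g(\nabla_iN,\partial_j)$, we find
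\begin{equation}
\psi_{ij}'={\rm Rm}(L,\partial_i,N,\partial_j)-2D_i\zeta_j
+\psi_i{}^k\chi_{jk}-2\zeta_i\zeta_j ,
\end{equation}
where $D$ is the connection of $\Sigma_\tau$. The induced metric has derivative
$2\chi$, so
\begin{eqnarray}
(\theta_N dA)'&=&\big(\theta_L\theta_N-\chi\cdot\psi+P
\nonumber\\
&&-\,2D\cdot\zeta-2|\zeta|^2\big)\,dA ,
\label{Eq:Cross}
\end{eqnarray}
with $P=\sum_i{\rm Rm}(L,e_i,N,e_i)$ in an orthonormal basis of $\Sigma_\tau$.
Put $Q={\rm Rm}(e_1,e_2,e_2,e_1)$. The Gauss equation for the curvature $K$ of
$\Sigma_\tau$ and the definition of the Einstein tensor give
\begin{eqnarray}
2K&=&2Q+\theta_L\theta_N-\chi\cdot\psi ,
\nonumber\\
G(L,N)&=&-\sum_i{\rm Ric}(e_i,e_i)=P-2Q .
\end{eqnarray}
The first three terms in (\ref{Eq:Cross}) thus add up to
$2K+G(L,N)=2K-16\pi\varepsilon$. Integration over the sphere removes the
divergence, and $\int K\,dA=4\pi$ gives (\ref{Eq:y}).

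For the second fact, write $dA=r^2d\omega$, where $d\omega$ is the area element
of the unit sphere of labels. Then $\theta_L=2r'/r$, and Raychaudhuri's equation
becomes
\begin{equation}
r''=-wr,\qquad w=\tfrac12|\sigma|^2+4\pi T(L,L)\geq0 .
\label{Eq:Ray}
\end{equation}
Hence $r$ lies above the chord joining its end values $r_0(x)$ and $r_1(x)$, and
\begin{equation}
\int_0^1 r^2d\tau\geq\tfrac13\big(r_0^2+r_0r_1+r_1^2\big).
\label{Eq:Chord}
\end{equation}

Black holes give a first application. Let $\Sigma_0$ be weakly outer trapped,
$\theta_N\leq0$, as on the apparent horizon of a black hole. Let
$\theta_N\geq0$ on $\Sigma_1$, as on the past cosmological horizon of a
stationary spacetime. Then $y(0)\leq y(1)$, and (\ref{Eq:y}) gives
$\int_{\cal N}\varepsilon\leq1/2$. By (\ref{Eq:DEC}) and (\ref{Eq:Chord}), the
areas $A_0$ and $A_1$ of the two surfaces obey
\begin{equation}
A_0+A_1+\int r_0r_1\,d\omega\leq\frac{12\pi}{\Lambda}.
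\label{Eq:Two}
\end{equation}
Any two such horizons joined by a beam ${\cal N}$ therefore carry less entropy
together than empty de Sitter space. The Schwarzschild-de Sitter radii satisfy
$r_0^2+r_0r_1+r_1^2=3/\Lambda$, so (\ref{Eq:Two}) is saturated for every
subextremal positive mass. The inequality of \cite{MKNI} has the cross term
$\sqrt{A_0A_1}$, which is at least as large as ours. It concerns the late time
limits of event horizons, under the global assumptions listed above, while
(\ref{Eq:Two}) involves only a compact region.

\section{Light cone limit on the energy density of the universe}

We now shrink $\Sigma_0$ to an event $p$, so that ${\cal N}$ is the past light
cone of an observer. With $d\omega$ the observer's solid angle, $r$ is the
angular diameter distance. The cone ends on a smooth section $\Sigma=\Sigma_1$,
whose affine distance may depend arbitrarily on direction. We write $A(\tau)$
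for the area of $\Sigma_\tau$, and set $A=A(1)=4\pi R^2$ and $V=4\pi R^3/3$. Our
two assumptions are:

$\bullet$ the cone is {\it regular}: no ray has a point conjugate to $p$ before
or on $\Sigma$, and

$\bullet$ $\Sigma$ is {\it not collapsing}: $y(1)\geq0$.

\noindent
Regularity makes each $\Sigma_\tau$ with $\tau>0$ an immersed spacelike sphere;
distinct rays may still cross. It is automatic if no ray is followed past the
first maximum of $r$, because $r$ vanishes at a conjugate point.

The second assumption holds, in particular, if $\theta_N\geq0$ on $\Sigma$. This
is the condition that the past directed ingoing rays from $\Sigma$, used by
Fischler and Susskind, form a light-sheet. It is met, for example, if
$\theta_L\geq0$ on $\Sigma$ and $\Sigma$ lies in a spatial slice that expands in
all directions. Indeed, $\theta_L$ and $\theta_N$ are then positive multiples of
$h-\kappa$ and $h+\kappa$, where $h$ is the mean curvature of $\Sigma$ in the
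slice and $\kappa\geq0$ is the expansion of the slice along $\Sigma$. It is also
met on a smooth edge of a causal diamond whose lower cone has not refocused.

Let $r_*(x)$ be the largest value of $r$ on the ray $x$ between $p$ and
$\Sigma$, and define
\begin{equation}
A_*=\int r_*^2\,d\omega ,\qquad
\bar\varepsilon=\frac{\int_{\cal N}\varepsilon}{\int_{\cal N}1}.
\end{equation}
No section between $p$ and $\Sigma$ has area greater than $A_*$. If all rays
have refocused, $A_*$ is the area of the observer's apparent horizon, on which
we impose no condition. Our main claim is that {\it on a regular cone whose last
section is not collapsing,}
\begin{equation}
\rho_V\leq\bar\varepsilon\leq\frac{3}{2A_*}.
\label{Eq:Main}
\end{equation}

To prove it, we first examine the vertex. In normal coordinates at $p$,
$\Sigma_\tau$ is $\tau$ times a fixed spacelike section of the Minkowski cone.
After the coordinates are rescaled by $1/\tau$, the metric $g/\tau^2$ converges
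smoothly to the flat metric as $\tau\to0$. Since $\tau L$ is the position
vector, $\tau L$ and $\tau N$ have finite limits in these coordinates. Thus
$\theta_N=O(1/\tau)$ and $dA=O(\tau^2)\,d\omega$, so $y=O(\tau)$. Integrating
(\ref{Eq:y}) from the vertex, we obtain
\begin{equation}
\int_{\cal N}\Big(\varepsilon+\frac{|\zeta|^2}{8\pi}\Big)=\frac{1-y(1)}{2}.
\label{Eq:Sum}
\end{equation}
Next, suppose that $r$ attains $r_*$ at $\tau_*$ on a given ray. We apply the
chord estimate on $[0,\tau_*]$ and on $[\tau_*,1]$:
\begin{equation}
\int_0^1r^2d\tau\geq\frac{\tau_*}{3}r_*^2+\frac{1-\tau_*}{3}r_*^2
=\frac{r_*^2}{3}.
\end{equation}
The position of the maximum drops out, so it may vary freely over the sky.
Integration over directions gives $\int_{\cal N}1\geq A_*/3$, while
(\ref{Eq:Sum}) gives $\int_{\cal N}\varepsilon\leq1/2$. With (\ref{Eq:DEC}),
this proves (\ref{Eq:Main}). The upper bound on $\bar\varepsilon$ used only
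$T(L,L)\geq0$, so it applies to dynamical dark energy as well.

In de Sitter space of radius $\ell=\sqrt{3/\Lambda}$, a round section has
$y(1)=1-R^2/\ell^2$. The section $R=\ell$ saturates (\ref{Eq:Main}), and those
with $R>\ell$ show that the condition on $y(1)$ cannot be dropped. Nor can one
simply ignore caustics and use a section of the boundary of the past of $p$. An
event inside a maximally extended Schwarzschild-de Sitter black hole sees both
adjacent static regions. In each region, its past contains the early part of
every generator of the past cosmological horizon, but not the bifurcation
sphere. The boundary of its past therefore cuts both nonexpanding horizons, in a
total area that tends to $24\pi/\Lambda$ for small mass.

We turn to the difference between the two sides of the area bound. Let
$S_{dS}=\pi\ell^2$ and $T_{dS}=1/2\pi\ell$ be the entropy and temperature of de
Sitter space \cite{GH}. Set $q=\tau r_1/r>0$, and define the matter energy on
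the cone by
\begin{equation}
E=-\int_{\cal N}T^m(\xi,L),\qquad
\xi=\frac{\ell}{2}N-\frac{(1-\tau^2)\,q}{2\ell}L .
\label{Eq:E}
\end{equation}
The vector $\xi$ is future directed and causal. For a de Sitter cone ending at
$R=\ell$ it is the static Killing vector, so $E$ reduces to the usual energy for
test matter. We claim that {\it on every regular cone, with no energy
condition,}
\begin{eqnarray}
S_{dS}-\frac{A}{4}&=&\frac{E}{T_{dS}}+\pi\ell^2y(1)
+\frac{\ell^2}{4}\int_{\cal N}|\zeta|^2
\nonumber\\
&&+\,\frac18\int_{\cal N}(1-\tau^2)\,q\,|\sigma|^2
\nonumber\\
&&+\,\frac34\int_{\cal N}(1-q)^2 .
\label{Eq:Law}
\end{eqnarray}

To show this, we keep the remainder in the chord estimate. On each ray,
$\delta=r-\tau r_1=(1-q)r$ vanishes at both ends and obeys $\delta''=-wr$. The
function $f=\tau(1-\tau^2)/6$ also vanishes at both ends, and $f''=-\tau$. Two
integrations by parts give $\int\tau\delta\,d\tau=\int fwr\,d\tau$. Expanding
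$r^2=(\tau r_1+\delta)^2$, we get
\begin{equation}
\int_{\cal N}1=\frac{A}{3}
+\int_{\cal N}\Big[\frac13(1-\tau^2)\,q\,w+(1-q)^2\Big].
\label{Eq:Rem}
\end{equation}
Now multiply (\ref{Eq:Sum}) by $2\pi\ell^2$ and use $\rho_V=3/8\pi\ell^2$:
\begin{eqnarray}
\pi\ell^2\,[1-y(1)]&=&\frac34\int_{\cal N}1
+\frac{\ell^2}{4}\int_{\cal N}|\zeta|^2
\nonumber\\
&&-\,\pi\ell^2\int_{\cal N}T^m(L,N).
\end{eqnarray}
We insert (\ref{Eq:Rem}) and the value of $w$ from (\ref{Eq:Ray}). The matter
terms in the integrand combine into
\begin{equation}
\pi(1-\tau^2)\,q\,T^m(L,L)-\pi\ell^2\,T^m(L,N),
\end{equation}
which equals $-2\pi\ell\,T^m(\xi,L)$. This proves (\ref{Eq:Law}).

If $\Sigma$ is not collapsing, all terms after $E/T_{dS}$ are nonnegative, and
\begin{equation}
\frac{A}{4}+\frac{E}{T_{dS}}\leq\frac{3\pi}{\Lambda}.
\label{Eq:Free}
\end{equation}
The three integrals in (\ref{Eq:Law}) are quadratic in the departure from de
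Sitter space. For $y(1)=0$ the linear part is the Gibbons-Hawking first law,
$T_{dS}\,\delta A/4=-E$ \cite{GH}. Equation (\ref{Eq:Free}) shows that, with the
energy (\ref{Eq:E}), the nonlinear corrections can only lower the entropy. It
also shows that the single averaged condition $E\geq0$ suffices for
$A\leq12\pi/\Lambda$. If one assumes in addition a Bekenstein bound
$S_m\leq2\pi\ell E$ \cite{Bekenstein} for the matter entropy on the cone, then
$S_m+A/4\leq3\pi/\Lambda$. This is the inequality Bousso obtained for
spherically symmetric diamonds with an untrapped edge \cite{Bousso}.

The identity also settles the case of equality. Under the hypotheses of
(\ref{Eq:Main}), $A=12\pi/\Lambda$ holds if and only if $y(1)=0$ and $\sigma$,
$\zeta$, $T^m(L,L)$ and $T^m(L,N)$ all vanish on the cone. These conditions are
necessary because each term of (\ref{Eq:Law}) is nonnegative, and sufficient
because $w=0$ forces $q=1$. The vector $T^m(L,\cdot)$ is then causal or zero and
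orthogonal to both $L$ and $N$, so it vanishes. Moreover, the sections at
constant affine distance $s$ in the observer's frame have area $4\pi s^2$. In a
globally hyperbolic spacetime obeying the dominant energy condition, the
light-cone theorem \cite{CCM} states that these two properties make the domain
of dependence of the cone up to $s$ isometric to a region of de Sitter space,
provided that this part of the cone lies in the injectivity domain of the
exponential map.

We can now supply the energy inequality that was missing in Sec.~II. The Hawking
energy of $\Sigma$, including the vacuum contribution, is
\begin{equation}
E_H=\frac R2\Big(1-\frac{1}{16\pi}\int_\Sigma\theta_L\theta_N\,dA\Big).
\end{equation}
{\it If the cone is regular, $\rho_V\geq0$, and $\theta_N\geq0$ on $\Sigma$,
then}
\begin{equation}
E_H\geq\bar\varepsilon\,V\geq\rho_VV .
\label{Eq:Hawking}
\end{equation}
Indeed, concavity and $r(0)=0$ give $r'(1)\leq r_1$, that is $\theta_L\leq2$ on
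$\Sigma$. Hence $\int_\Sigma\theta_L\theta_N\,dA\leq16\pi y(1)$, and
(\ref{Eq:Sum}) yields
\begin{equation}
E_H\geq\frac R2\,[1-y(1)]\geq R\int_{\cal N}\varepsilon
\geq\bar\varepsilon\,\frac{RA}{3}.
\end{equation}
Since $RA/3=V$, the claim follows. In particular, for $\Lambda\geq0$, every
untrapped section ($\theta_L,\theta_N\geq0$) of a regular light cone has
nonnegative Hawking energy. The regular vertex replaces the stability hypothesis
of \cite{Wolff}. In contrast to \cite{Eardley,Stock}, the section has arbitrary
shape, and no sign is required of $\theta_N$ on intermediate sections.

The density $\varepsilon$ counts vacuum energy fully but dust at rest only by
half, whereas (\ref{Eq:BS}) concerns the total density. To obtain the full
statement, assume that the regular cone is untrapped on average:
\begin{equation}
A'(1)\geq0,\qquad y(\tau)\geq0\quad{\rm for\ all\ }\tau .
\label{Eq:Untrapped}
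\end{equation}
Introduce the mean radius
\begin{equation}
\bar r(\tau)=\frac{1}{4\pi R}\int r\,r_1\,d\omega .
\end{equation}
It runs from $0$ to $R$, and it is concave because it is linear in $r$. Since
$\bar r'(1)=A'(1)/8\pi R\geq0$, it is nondecreasing. We define the total energy
and density by
\begin{eqnarray}
M&=&-\int_{\cal N}T(X,L),\qquad \rho=\frac MV,
\nonumber\\
X&=&\frac{\bar r'}{2}N-\frac{y\,r_1}{2R\,r}L .
\end{eqnarray}
Any such definition involves a choice of time direction. Ours is future directed
and causal, and for round sections in spherical symmetry it is the Kodama vector
$[L(r)N-N(r)L]/2$ \cite{Kodama}. We claim that
\begin{equation}
\rho_V\leq\rho\leq\frac{3}{2A}.
\label{Eq:Total}
\end{equation}

For the lower bound, the Cauchy-Schwarz inequality gives
$A(\tau)\geq4\pi\bar r^2$. The dominant energy condition then implies
\begin{equation}
M\geq\rho_V\int_0^1\bar r'A(\tau)\,d\tau\geq\rho_VV .
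\end{equation}
For the upper bound, consider $m=(\bar r-\bar r'y)/2$. It vanishes at the vertex
and satisfies $2m'=\bar r'(1-y')-\bar r''y$. From (\ref{Eq:Ray}),
\begin{equation}
-\bar r''=\frac{1}{4\pi R}\int_{\Sigma_\tau}\frac{r_1}{r}\,w\,dA .
\end{equation}
Using this and (\ref{Eq:y}), we integrate $m'$ and obtain
\begin{eqnarray}
\frac R2&=&M+\frac{\bar r'(1)\,y(1)}{2}
\nonumber\\
&&+\,\frac{1}{8\pi}\int_{\cal N}
\Big(\bar r'|\zeta|^2+\frac{y\,r_1}{2R\,r}|\sigma|^2\Big).
\label{Eq:Friedmann}
\end{eqnarray}
The terms after $M$ are nonnegative by (\ref{Eq:Untrapped}). Division by $V$
proves (\ref{Eq:Total}).

Equation (\ref{Eq:Friedmann}) is Friedmann's equation without symmetry. On an
apparent horizon $\bar r'(1)=0$, so only shear and twist keep the density below
$3/2A$. For an expanding FRW universe both vanish, and $M$ is the Misner-Sharp
energy \cite{MisnerSharp}, so $\rho$ is the ordinary density at the time of the
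section. The horizon has $R^{-2}=H^2+k/a^2$, and we recover
$\rho=3(H^2+k/a^2)/8\pi$.

Finally, we insert numbers. With $\langle r_*^2\rangle$ the average over the
sky, (\ref{Eq:Main}) reads
\begin{equation}
\rho_V\leq\frac{3}{8\pi\langle r_*^2\rangle}.
\end{equation}
In the concordance model the angular diameter distance peaks near $1.8$ Gpc, or
$3.4\times10^{60}$ Planck lengths. Any universe that meets our assumptions and
reaches this distance in the mean square, however inhomogeneous, has
\begin{equation}
\rho_V\lesssim1\times10^{-122}.
\end{equation}

\section{Conclusions}

The holographic limit on the vacuum energy is a theorem of classical general
relativity on any regular past light cone that ends on a noncollapsing section.
It needs no entropy conjecture, no symmetry and no assumption about the fate of
the universe. The constant $12\pi$ is the total curvature of a sphere divided by
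$\int_0^1\tau^2d\tau$. The entropy missing from the de Sitter value is exactly
the matter energy divided by the Gibbons-Hawking temperature, plus nonnegative
geometric terms.

The result has definite limits. Our actual light cone has caustics from strong
lensing, so the numerical estimate applies to a description in which these are
smoothed out. Whether the bound holds beyond caustics for each connected
component of a section remains open, and we have not proved the $N$-bound for
arbitrary causal diamonds. The use of the Gauss-Bonnet theorem confines the
proof to four dimensions; in higher dimensions the $N$-bound has counterexamples
\cite{BDM}. Lastly, the bound does not explain why the universe is large. It
shows that, under the stated conditions, an observer who sees a large universe
can only find a small positive vacuum energy.

\begin{thebibliography}{99}

\bibitem{Riess} A.~G. Riess {\it et al.}, Astron. J. {\bf 116}, 1009 (1998).

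\bibitem{Perlmutter} S.~Perlmutter {\it et al.}, Astrophys. J. {\bf 517}, 565
(1999).

\bibitem{Weinberg} S.~Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).

\bibitem{CKN} A.~G. Cohen, D.~B. Kaplan and A.~E. Nelson, Phys. Rev. Lett.
{\bf 82}, 4971 (1999).

\bibitem{Banks} T.~Banks, arXiv:hep-th/0007146.

\bibitem{BS} C.~Bal\'azs and I.~Szapudi, {\it Naturalness of the vacuum energy
in holographic theories}, preprint ANL-HEP-PR-06-37 (2006).

\bibitem{FS} W.~Fischler and L.~Susskind, arXiv:hep-th/9806039.

\bibitem{BGH} W.~Boucher, G.~W. Gibbons and G.~T. Horowitz, Phys. Rev. D
{\bf 30}, 2447 (1984).

\bibitem{SNKM} T.~Shiromizu, K.~Nakao, H.~Kodama and K.~Maeda, Phys. Rev. D
{\bf 47}, R3099 (1993).

\bibitem{ABM} V.~Agostiniani, S.~Borghini and L.~Mazzieri, arXiv:2603.01543.

\bibitem{MKNI} K.~Maeda, T.~Koike, M.~Narita and A.~Ishibashi,
arXiv:gr-qc/9712029.

\bibitem{Bousso} R.~Bousso, arXiv:hep-th/0010252.

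\bibitem{HSN} S.~A. Hayward, T.~Shiromizu and K.~Nakao, Phys. Rev. D {\bf 49},
5080 (1994).

\bibitem{Senovilla} J.~M.~M. Senovilla, arXiv:2604.18474.

\bibitem{Wolff} M.~Wolff, arXiv:2607.09325.

\bibitem{Penuela} A.~Pe\~nuela Diaz, arXiv:2507.16588; arXiv:2609.09416.

\bibitem{Eardley} D.~M. Eardley, in {\it Sources of Gravitational Radiation},
edited by L.~Smarr (Cambridge University Press, 1979).

\bibitem{Stock} D.~Stock, arXiv:2003.13583.

\bibitem{LV} M.~Ludvigsen and J.~A.~G. Vickers, J. Phys. A {\bf 16}, 3349
(1983).

\bibitem{Bergqvist} G.~Bergqvist, Class. Quantum Grav. {\bf 14}, 2577 (1997).

\bibitem{MS} M.~Mars and A.~Soria, arXiv:1511.06242.

\bibitem{CP} P.~T. Chru\'sciel and T.-T. Paetz, Class. Quantum Grav. {\bf 31},
102001 (2014).

\bibitem{Hawking} S.~W. Hawking, J. Math. Phys. {\bf 9}, 598 (1968).

\bibitem{GH} G.~W. Gibbons and S.~W. Hawking, Phys. Rev. D {\bf 15}, 2738
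(1977).

\bibitem{Bekenstein} J.~D. Bekenstein, Phys. Rev. D {\bf 23}, 287 (1981).

\bibitem{CCM} Y.~Choquet-Bruhat, P.~T. Chru\'sciel and J.~M.
Mart\'{\i}n-Garc\'{\i}a, arXiv:0905.2133, Theorem 2.1.

\bibitem{Kodama} H.~Kodama, Prog. Theor. Phys. {\bf 63}, 1217 (1980).

\bibitem{MisnerSharp} C.~W. Misner and D.~H. Sharp, Phys. Rev. {\bf 136}, B571
(1964).

\bibitem{BDM} R.~Bousso, O.~DeWolfe and R.~C. Myers, arXiv:hep-th/0205080.

\end{thebibliography}

\end{document}
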